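\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of the Morse Lemma for degenerate critical points
of solutions of $-\Delta u=f(u)$ in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Grossi's Morse Lemma for degenerate maximum points of
solutions of $-\Delta u=f(u)$ in the plane. It rests on Taylor's formula of
order two in a single variable. It needs no degree theory, no recursion among
higher derivatives and no separate treatment of the two parities. One strict
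inequality in the original statement is false: we give a counterexample and a
sharp replacement, and we prove all the other assertions. Saddle points and
non-isolated maxima are treated by the same method.
\end{abstract}

\section{Introduction and statement of the main results}

Near a nondegenerate critical point, the Morse Lemma reduces a smooth function
to a quadratic form. A degenerate critical point can be far more complicated.
Grossi \cite{G} found that much rigidity survives for solutions $u\in C^2(B_1)$ of
\begin{equation}\label{P}
-\Delta u=f(u)\quad\hbox{in }B_1,
\end{equation}
where $B_1\subset\R^2$ is the unit disc and $f\in C^\infty(\R)$. Our aim is a
simpler proof of his result. As in \cite{G}, the sign of $f$ and the boundary
values of $u$ are arbitrary, and maximum points may be non-isolated. We quote
the statements of \cite{G}, and their numbers, from the arXiv version.

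Let us fix the notation. By interior regularity $u\in C^\infty(B_1)$. We write
$z=x+iy$, and $o(1)$ denotes a function which tends to zero as $z\to0$. If the
origin is a degenerate critical point, we choose the axes so that
\begin{equation}\label{deg}
\nabla u(0)=0,\qquad u_{xx}(0)=u_{xy}(0)=0.
\end{equation}
When $u_x\not\equiv0$, let $n$ be the least integer such that
$\partial_x^{n-j}\partial_y^ju(0)\ne0$ for some $0\le j\le n-1$. Thus $n-1$ is
the order of vanishing of $u_x$, which is finite by unique continuation
(Theorem \ref{UC}), and $n\ge3$. We set
\[
\lambda=u_{yy}(0),\qquad a_k=\frac{\partial^ku}{\partial x^k}(0)\quad(k\ge1),
\qquad b=\frac{\partial^nu}{\partial x^{n-1}\partial y}(0).
\]
All our expansions have the form
\begin{equation}\label{E}
u=u(0)+\Big(\frac\lambda2+o(1)\Big)y^2+\Big(\frac{a_k}{k!}+o(1)\Big)\re(z^k)
+\Big(\frac b{n!}+o(1)\Big)\im(z^n).
\end{equation}

\begin{theorem}[Degenerate maximum points]\label{max}
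Let $u$ be a nonconstant solution of \eqref{P} which satisfies \eqref{deg} and
has a local maximum at the origin. Then
\[
u_{yy}(0)<0.
\]
If moreover $u_x\not\equiv0$, the following hold.
\begin{itemize}
\item[(a)] There is a least integer $l$ with $a_l\ne0$. It is even,
$n\le l\le2n-2$, and $a_l<0$.
\item[(b)] The expansion \eqref{E} holds both for $k=n$ and for $k=l$.
\item[(c)] If $l>n$, in particular if $n$ is odd, then $a_n=0$ and $b\ne0$.
\item[(d)] If $l=2n-2$, then
\begin{equation}\label{disc}
b^2\le\frac{2\,[(n-1)!]^2}{(2n-2)!}\,\lambda\,a_{2n-2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{max} contains every assertion of \cite[Theorem 1.2]{G} except one,
which is false. It is stated there that $a_n<0$ whenever $n$ is even. But
\begin{equation}\label{counter}
u=-\tfrac12y^2+x^3y-xy^3-\re(z^6)
\end{equation}
solves $-\Delta u=1$ and has a strict local maximum at the origin, with $n=4$
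and $a_4=0$. The correct conclusion for even $n$ is that either $a_n<0$, or all
the conclusions stated in \cite{G} for odd $n$ hold. This is sharp, because
every pair $(n,l)$ allowed by (a) occurs (Example \ref{ex1}).
\end{remark}

The second Morse Lemma of \cite{G} concerns saddle points. At an isolated
critical point, the index $i[\nabla u,0]$ is the winding number of $\nabla u$
along a small circle centered at that point.

\begin{theorem}[Degenerate saddle points]\label{saddle}
Let $u$ satisfy \eqref{P} and \eqref{deg}, and let the origin be an isolated
critical point with $i[\nabla u,0]\ge-1$. Then $u_{yy}(0)\ne0$,
$u_x\not\equiv0$, and \eqref{E} holds for $k=n$. If $i[\nabla u,0]=-1$, then
either $a_n=0$, or $n$ is even and $\lambda a_n<0$.
\end{theorem}

This is \cite[Theorem 1.7]{G}, except that for odd $n$ and index $-1$ the term
$o(1)\re(z^n)$ is omitted there. Example \ref{ex2} shows that it is needed.
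Finally we recover the equality case of \cite[Proposition 1.5]{G}.

\begin{proposition}\label{noniso}
In Theorem \ref{max}, suppose that $u_x\not\equiv0$ and that the origin is not
an isolated critical point. Then $l=2n-2$ and \eqref{disc} is an equality.
\end{proposition}

Let us compare the two proofs of Theorem \ref{max}. In \cite{G}, the inequality
$u_{yy}(0)<0$ comes from an index computation by two homotopies, together with
the theorem that an isolated maximum has index $1$. The expansions come from
differentiating \eqref{P} $n-2$ times, solving the resulting recursions and
resumming the Taylor polynomial. Even and odd $n$ are then studied separately.

The main observation here is that \emph{the expansion \eqref{E} does not depend
on the equation}. Up to an error $o(1)y^2$, the polynomials $\re(z^k)$ and
$\im(z^n)$ are just $x^k$ and $nx^{n-1}y$. Hence only the two functions $u(x,0)$
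and $u_y(x,0)$ matter. The equation serves only to show that $\lambda\ne0$ and
$(a_n,b)\ne(0,0)$, and both facts hold because a leading Taylor term is harmonic.

The ingredients are not new. That the leading term is harmonic goes back to
Hartman and Wintner \cite{HW} and Bers \cite{B}. Distinguishing critical points
according to whether $\Delta u$ vanishes there, as in Proposition \ref{flat},
is a known device: see Alessandrini and Magnanini \cite{AM} and the survey
\cite{M}. Testing maximality on curves $y\approx Ax^{n-1}$ is Grossi's idea. We
use one such curve, chosen as in the usual proof of Glaeser's inequality for
nonnegative functions \cite{Gl}.

Section \ref{s2} recalls the facts we need on linear equations. Section
\ref{s3} contains the proofs of the two theorems, followed by the examples.
Section \ref{s4} deals with non-isolated maxima.

\section{Known results}\label{s2}

We quote the strong unique continuation theorem, which is already needed, here
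and in \cite{G}, to define $n$.

\begin{theorem}[see \cite{Ar}]\label{UC}
Let $v\in C^\infty(B_1)$, and suppose that on each compact subset of $B_1$ we
have $|\Delta v|\le C|v|$ for some constant $C$. If $v$ and all its derivatives
vanish at the origin, then $v\equiv0$.
\end{theorem}

It applies to $v=u_x$, since $-\Delta u_x=f'(u)u_x$. The next lemma is the
smooth case of the results of \cite{HW,B}, and we include its proof.

\begin{lemma}\label{lead}
Let $v\not\equiv0$ satisfy the differential inequality of Theorem \ref{UC}, and
let $m\ge2$ be its order of vanishing at the origin. Then its Taylor polynomial
of degree $m$ is $\re(cz^m)$, where
\[
m!\,c=\partial_x^mv(0)-i\,\partial_x^{m-1}\partial_yv(0)\ne0.
\]
\end{lemma}

\begin{proof}
This Taylor polynomial $P$ is nonzero and homogeneous of degree $m$, and
\[
\Delta P=\Delta v+O(|z|^{m-1})=O(|z|^{m-1}).
\]
As $\Delta P$ is homogeneous of degree $m-2$, it is zero. So $P=\re(cz^m)$ for
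some complex $c\ne0$, and differentiation gives the value of $c$.
\end{proof}

\section{Proof of Theorems \ref{max} and \ref{saddle}}\label{s3}

In this section $u$ is a nonconstant solution of \eqref{P} satisfying \eqref{deg}.

\begin{proposition}\label{flat}
If $\lambda=0$, then the first nonzero Taylor term of $u-u(0)$ is $\re(cz^m)$,
with $c\ne0$ and $m\ge3$.
\end{proposition}

\begin{proof}
We have $f(u(0))=-\Delta u(0)=0$. Hence $v=u-u(0)$ satisfies
$|\Delta v|=|f(u)-f(u(0))|\le C|v|$ on compact sets. Its gradient and Hessian
vanish at the origin, and Lemma \ref{lead} applies.
\end{proof}

Next put $g(x)=u(x,0)-u(0)$ and $h(x)=u_y(x,0)$. Taylor's formula in $y$ reads
\begin{equation}\label{T}
u(x,y)-u(0)=g(x)+h(x)\,y+q(x,y)\,y^2,
\end{equation}
where $q(x,y)=\int_0^1(1-t)\,u_{yy}(x,ty)\,dt$ is smooth and $q(0)=\lambda/2$.
Here $g^{(j)}(0)=a_j$. By \eqref{deg} and the definition of $n$,
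\begin{equation}\label{gh}
a_1=\dots=a_{n-1}=0,\qquad h(x)=\Big(\frac b{(n-1)!}+o(1)\Big)x^{n-1}.
\end{equation}

\begin{proposition}\label{exp}
If $u_x\not\equiv0$, then $(a_n,b)\ne(0,0)$, and \eqref{E} holds for each
$k\ge n$ such that $a_1=\dots=a_{k-1}=0$.
\end{proposition}

\begin{proof}
The first claim is Lemma \ref{lead} for $v=u_x$ and $m=n-1$. For the second,
\eqref{T} and \eqref{gh} give
\[
u-u(0)=\Big(\frac{a_k}{k!}+o(1)\Big)x^k+\Big(\frac b{n!}+o(1)\Big)nx^{n-1}y
+\Big(\frac\lambda2+o(1)\Big)y^2.
\]
Since $k,n\ge3$, the binomial formula shows that
\begin{equation}\label{binom}
x^k=\re(z^k)+o(1)y^2,\qquad nx^{n-1}y=\im(z^n)+o(1)y^2.
\end{equation}
Substituting, we obtain \eqref{E}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{max}]
At a maximum point $\lambda\le0$. If $\lambda=0$, Proposition \ref{flat} gives
$u>u(0)$ near the origin on a ray where $cz^m>0$, which is impossible. Hence
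$\lambda<0$.

Now let $u_x\not\equiv0$. Taking $y=-h(x)/\lambda$ in \eqref{T}, for small $x$ we get
\[
0\ge g(x)-\frac{h(x)^2}\lambda+\Big(\frac\lambda2+o(1)\Big)\frac{h(x)^2}{\lambda^2}
=g(x)-\Big(\frac1{2\lambda}+o(1)\Big)h(x)^2.
\]
By \eqref{gh}, this means that
\begin{equation}\label{key}
\limsup_{x\to0}\frac{g(x)}{x^{2n-2}}\le\frac{b^2}{2\lambda\,[(n-1)!]^2}.
\end{equation}
If $a_n,\dots,a_{2n-2}$ were all zero, the left side would be zero, while the
right side would be negative because $(a_n,b)\ne(0,0)$. So $l$ exists and
$n\le l\le2n-2$. Since $g(x)=(a_l/l!+o(1))x^l$ is nonpositive near $0$, the
integer $l$ is even and $a_l<0$. This proves (a), and then (b) and (c) follow
from Proposition \ref{exp}. If $l=2n-2$, the left side of \eqref{key} equals
$a_{2n-2}/(2n-2)!$. Multiplying by $2\lambda[(n-1)!]^2<0$ gives (d).
\end{proof}

For saddle points we use the following elementary fact. If two nonvanishing
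vector fields on a circle never point in opposite directions, then they have
the same winding number, since the segment joining them avoids zero.

\begin{proof}[\bf Proof of Theorem \ref{saddle}]
We have $u_x\not\equiv0$, for otherwise all points $(x,0)$ would be critical.
So \eqref{E} holds for $k=n$ by Proposition \ref{exp}. If $\lambda=0$,
Proposition \ref{flat} gives $u_x-iu_y=mcz^{m-1}+O(|z|^m)$, and so
$i[\nabla u,0]=1-m\le-2$. Hence $\lambda\ne0$.

Suppose that $a_n\ne0$ and let $V=(a_nx^{n-1},\lambda y)$. Assume that
$\nabla u=-tV$, with $t>0$, at a small $z\ne0$. Since
$u_y=\lambda y+O(|z|^2)$, we get $(1+t)|y|\le C|z|^2$. Thus $|y|\le2Cx^2$ and
$x\ne0$. As $u_x$ vanishes to order $n-1$, at such a point
\[
u_x=\frac{a_n}{(n-1)!}\,x^{n-1}+O(|x|^n).
\]
This has the sign of $a_nx^{n-1}$, a contradiction. So $\nabla u$ and $V$ have
the same index. For odd $n$ it is $0$, because the first component of $V$ does
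not change sign. For even $n$ it is the index of $(a_nx,\lambda y)$, namely
$\sgn(\lambda a_n)$. The last assertion follows.
\end{proof}

We close the section with the two examples announced in the introduction.

\begin{example}\label{ex1}
Let $n\ge3$, let $l\in[n,2n-2]$ be even, and set
\[
u=-\tfrac12y^2+\tfrac1n\im(z^n)-\re(z^l).
\]
Then $-\Delta u=1$, condition \eqref{deg} holds, $u_x$ vanishes to order $n-1$,
and $u(x,0)=-x^l$. For $|x|\le1$ we have
$x^{n-1}y\le\frac13y^2+\frac34x^{2n-2}\le\frac13y^2+\frac34x^l$. So, by
\eqref{binom},
\[
u=\big(-\tfrac12+o(1)\big)y^2+x^{n-1}y-x^l\le\big(-\tfrac16+o(1)\big)y^2-\tfrac14x^l,
\]
and the origin is a strict local maximum point. Replacing $u$ by
$\varepsilon^{-2}u(\varepsilon z)$ with $\varepsilon$ small makes it the global
maximum point in $B_1$.

The choice $(n,l)=(4,6)$ gives \eqref{counter}. The argument for even $n$ in
\cite{G} misses it because the remainder along $y=Bx^{n-1}$ is taken to be
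$o(x^{2n-2})$, whereas it may contain powers $x^j$ with $n<j\le2n-2$.
\end{example}

\begin{example}\label{ex2}
The function $u=\frac12y^2-\im(z^3)-\re(z^4)$ solves $-\Delta u=-1$ and has a
degenerate saddle point at the origin, with $n=3$. Its derivatives are
\[
u_x=-x\,(4x^2+6y-12y^2),\qquad u_y=y\,(1+3y+12x^2-4y^2)-3x^2.
\]
Suppose that $\nabla u=-t(-x,y)$, with $t\ge0$, at a small $z\ne0$. The second
component forces $x\ne0$ and $y>0$, and then the first gives $t<0$, a
contradiction. So the origin is an isolated critical point with the same index
as $(-x,y)$, that is $-1$. Since $a_3=0$ and $u(x,0)=-x^4$, the term
$o(1)\re(z^3)$ cannot be dropped from \eqref{E}.
\end{example}

\section{Non-isolated maximum points}\label{s4}

\begin{proof}[\bf Proof of Proposition \ref{noniso}]
Let $(x,y)$ run through a sequence of nonzero critical points tending to the
origin. By \eqref{T} we have $0=u_y=h(x)+(\lambda+o(1))y$. Hence $x\ne0$ and
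\[
y=-\Big(\frac b{\lambda\,(n-1)!}+o(1)\Big)x^{n-1}.
\]
Also $h'(x)=(b/(n-2)!+o(1))x^{n-2}$. So the equation
$0=u_x=g'+h'y+q_xy^2$ becomes
\[
\Big(\frac{a_l}{(l-1)!}+o(1)\Big)x^{l-1}
=\Big(\frac{b^2}{\lambda\,(n-1)!\,(n-2)!}+o(1)\Big)x^{2n-3}.
\]
Since $a_l\ne0$ and $l\le2n-2$, we must have $l=2n-2$, and the two leading
coefficients must agree. This is equality in \eqref{disc}.
\end{proof}

In \cite[Proposition 1.5]{G} it is also asserted that $n$ is odd at a
non-isolated maximum point. That assertion relies on the inequality disproved
by \eqref{counter}. In fact every $n\ge3$ occurs.

\begin{example}
Fix $k\ge3$ and let $\Gamma=\{y=x^{k-1}\}$. By the Cauchy--Kovalevskaya theorem,
near the origin there is an analytic solution of $-\Delta u=1$ with $u=0$ and
$\nabla u=0$ on $\Gamma$. Differentiating $\nabla u=0$ along $\Gamma$ gives
\eqref{deg}, and so $\lambda=-1$. Taylor's formula in $y$, centered on
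$\Gamma$, gives
\[
u=\big(-\tfrac12+o(1)\big)\,(y-x^{k-1})^2.
\]
Thus $\Gamma$ is locally a curve of maximum points, and $l=2k-2$. After the
rescaling of Example \ref{ex1}, $u$ is defined in $B_1$, and Proposition
\ref{noniso} gives $n=k$.
\end{example}

\end{document}
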